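\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathsf N_1}
\newcommand{\K}{\mathsf K_1}
\newcommand{\F}{\mathbb F_p}
\numberwithin{equation}{section}

\begin{document}

\title[On unique factorization sequences over $p$-groups]{On unique factorization sequences\\ over finite abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with invariant factors $n_1,\ldots,n_r$, and let $\N(G)$ and $\K(G)$ be the largest length and the largest cross number of a zero-sum sequence over $G\setminus\{0\}$ with unique factorization. Narkiewicz and \'Sliwa conjectured that $\N(G)=n_1+\cdots+n_r$. Wang recently showed that the error in this formula is unbounded in every rank $r\geq5$. We prove that for $p$-groups the error is at most $r-1$, whatever the prime and the exponent. We also prove the conjecture of Gao and Wang on $\K(G)$ for all $2$-groups and all $3$-groups. The exact value of $\N(G)$ for $p$-groups remains open, but we show that $\N(C_p^r)=pr$ would follow from the permanent conjecture of Alon, Linial and Meshulam.
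\end{abstract}

\maketitle

\section{Introduction}

Let $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $r\geq1$ and $1<n_1\mid\cdots\mid n_r$. A zero-sum sequence $S=g_1\cdot\ldots\cdot g_\ell$ over $G\setminus\{0\}$ is a {\sl unique factorization sequence} if its index set can be partitioned in exactly one way into index sets of minimal zero-sum subsequences. The {\sl Narkiewicz constant} $\N(G)$ is the largest length of such a sequence.

This invariant comes from algebraic number theory. If $G$ is the class group of a number field, then the number of principal ideals of norm at most $x$ whose generators factor uniquely into irreducibles has order of magnitude
$$x(\log x)^{-1+1/|G|}(\log\log x)^{\N(G)};$$
see \cite[Chapter 9]{GH06}. One always has $\N(G)\geq n_1+\cdots+n_r$, and in 1982 Narkiewicz and \'Sliwa \cite{NS82} made the following

\begin{conjecture}\label{conjN}
$\N(G)=n_1+\cdots+n_r$.
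\end{conjecture}

Among the results in its favour we quote

\medskip
\noindent{\bf Theorem A.} (\cite{Nar79,NS82,GPZ13}) {\sl Conjecture \ref{conjN} holds for $C_2^r$, for $C_3^r$, and for all groups of rank at most two.}
\medskip

In 2026, G. Wang disproved the conjecture in a strong form.

\medskip
\noindent{\bf Theorem B.} (\cite{Wang26}) {\sl For every $r\geq5$, the difference $\N(G)-(n_1+\cdots+n_r)$ is unbounded on the groups of rank $r$.}
\medskip

Wang's proof produces groups with a large Davenport constant $\mathsf D(G)$. It cannot apply to $p$-groups, for which $\mathsf D(G)=1+\sum(n_i-1)$ by Olson's theorem \cite{Olson}. For arbitrary $p$-groups,\begin{equation}\label{old}
\N(G)\leq n_1+\cdots+n_r-r+\log_2|G|
\end{equation}
follows from Olson's theorem and an inequality of Narkiewicz (Lemma \ref{product} below). All the general estimates we know of have such a logarithmic error term, which is unbounded in fixed rank. Theorem B therefore leaves

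\medskip
\noindent{\bf Open problem 1.} {\sl Is $\N(G)-(n_1+\cdots+n_r)$ bounded on the $p$-groups of a given rank?}
\med\medskip

Our first result answers this question.

\begin{theorem}\label{main1}
If $G$ is a finite abelian $p$-group of rank $r\geq 1$, then
$$n_1+\cdots+n_r\leq\N(G)\leq n_1+\cdots+n_r+r-1.$$
\end{theorem}

We have not been able to remove the term $r-1$, so we do not decide Conjecture \ref{conjN} for $p$-groups. We do obtain exact values for its weighted analogue. Recall

\begin{definition}
The {\sl cross number} of $S=g_1\cdot\ldots\cdot g_\ell$ is $\mathsf k(S)=\sum_{j}1/\ord(g_j)$. Let $\K(G)$ be the largest cross number of a unique factorization sequence over $G$. If $G=\bigoplus_i C_{p_i^{e_i}}$ with primes $p_i$, put
$$\K^*(G)=\sum_i\Bigl(1+\frac1{p_i}+\cdots+\frac1{p_i^{e_i-1}}\Bigr).$$
\end{definition}

The invariant $\K(G)$ was introduced by W. Gao and L. Wang \cite{GW12}, who proposed

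\begin{conjecture}\label{conjK}
$\K(G)=\K^*(G)$.
\end{conjecture}

They verified it for $C_{p^e}$, $C_{pq}$, $C_p^2$, $C_2^r$ and $C_3^r$, where $p,q$ are primes. Further special families were treated by Kriz \cite{Kriz} and He \cite{He}. We prove it for the primes $2$ and $3$ with no restriction on the rank or the exponent.

\begin{theorem}\label{main2}
Let $G$ be a finite abelian $p$-group of rank $r\geq1$. Then,
\begin{enumerate}
\item $\K(G)=\K^*(G)$ if $p\in\{2,3\}$.
\item $0\leq\K(G)-\K^*(G)\leq r(\log_3p-1)/(p-1)$ if $p\geq5$.
\end{enumerate}
\end{theorem}

Both proofs use Olson's group algebra method. Usually one needs only that a certain product in $\F[G]$ is nonzero. For Theorem \ref{main1} we show that unique factorization forces such a product to generate an ideal of exponentially large dimension. We then bound this dimension from above by the degree-halving idea of Croot, Lev and Pach \cite{CLP}, which Petrov \cite{Petrov} carried over to group rings.

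Section 2 collects notation and preliminary lemmas. Section 3 contains the two dimension estimates. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5. Section 6 gives a conditional result for $C_p^r$, and Section 7 lists some remaining problems.

\section{Notation and preliminary lemmas}

For integers $a,b$ let $[a,b]=\{x\in\mathbb Z:a\leq x\leq b\}$. Put
$$\mathsf d^*(G)=\sum_{i=1}^r(n_i-1),\qquad G[m]=\{g\in G:mg=0\}.$$
Our sequences are indexed, so equal terms in different positions are distinguished. Given $S=g_1\cdot\ldots\cdot g_\ell$ and $A\subset[1,\ell]$, write $\sigma(A)=\sum_{j\in A}g_j$. We call $A$ a {\sl zero-sum set} if $\sigma(A)=0$, and {\sl minimal} if it is minimal among the nonempty zero-sum sets.

Suppose that $S$ is a unique factorization sequence. The members $B_1,\ldots,B_k$ of the partition of $[1,\ell]$ into minimal zero-sum sets are called the {\sl blocks} of $S$. Since $S$ has no zero term, $|B_i|\geq2$ for every $i$.

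The next three lemmas are known (see \cite{Nar79,NS82,GW12}), and we include their short proofs.

\begin{lemma}\label{unions}
Let $S$ be a sequence of length $\ell$ over $G\setminus\{0\}$, and let $B_1,\ldots,B_k$ be a partition of $[1,\ell]$ into nonempty sets. Then $S$ is a unique factorization sequence with blocks $B_1,\ldots,B_k$ if and only if its zero-sum sets are exactly the unions of some of the $B_i$.
\end{lemma}

\begin{proof}
A zero-sum set and its complement can both be partitioned into minimal zero-sum sets. So uniqueness forces every zero-sum set to be a union of blocks. Conversely, under the stated condition the $B_i$ are the only minimal zero-sum sets.
\end{proof}

\begin{lemma}\label{lower}
$\N(G)\geq n_1+\cdots+n_r$ and $\K(G)\geq\K^*(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{unions}, concatenating unique factorization sequences over $G_1$ and $G_2$ gives one over $G_1\oplus G_2$. It therefore suffices to treat a cyclic group $\langle g\rangle$, which for the second inequality we may take of order $p^e$.

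For the first inequality, take $\ord(g)$ copies of $g$. For the second, and for each $j\in[0,e-1]$, let $B_j$ index $p-1$ copies of $p^jg$ and one copy of $(1-p)p^jg$. Then $\sigma(B_j)=0$, and a nonempty proper subset of $B_j$ has sum $ap^jg$ with $p\nmid a$. Suppose that $A$ is not a union of sets $B_j$, and let $j$ be least with $\emptyset\neq A\cap B_j\neq B_j$. Then $\sigma(A)\notin\langle p^{j+1}g\rangle$, so $\sigma(A)\neq0$. Hence the sequence has unique factorization, and its cross number is $\sum_{j=0}^{e-1}p^{j+1-e}=\K^*(C_{p^e})$.
\end{proof}

\begin{lemma}[Narkiewicz]\label{product}
If $B_1,\ldots,B_t$ are distinct blocks of a unique factorization sequence, and all their terms lie in a subgroup $H$, then $|B_1|\cdots|B_t|\leq|H|$.
\end{lemma}

\begin{proof}
Order each block. Consider the sets $A=\bigcup_{i=1}^t A_i$, where $A_i$ is an initial segment of $B_i$ with $0\leq|A_i|<|B_i|$. It suffices to show that these sets have distinct sums.

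Let $A\neq A'$ be two of them. Put $E_i=A_i\setminus A_i'$ if $A_i'\subset A_i$, and $E_i=B_i\setminus(A_i'\setminus A_i)$ otherwise. Then $\sigma(\bigcup E_i)=\sigma(A)-\sigma(A')$. Some $E_i$ is a nonempty proper subset of $B_i$, so this sum is nonzero by Lemma \ref{unions}.
\end{proof}

From now on $G$ is a $p$-group. Let $R=\F[G]$ be its group algebra, with basis $(X^g)_{g\in G}$. Let $\tau(f)$ denote the coefficient of $X^0$ in $f\in R$, and let $I=I_G$ be the augmentation ideal, which contains every $1-X^g$.

Choose a basis $u_1,\ldots,u_r$ of $G$ with $\ord(u_i)=n_i$, and put $y_i=1-X^{u_i}$. Since the $n_i$ are powers of $p$,
$$R=\F[y_1,\ldots,y_r]/(y_1^{n_1},\ldots,y_r^{n_r}),\qquad I=(y_1,\ldots,y_r).$$
Thus the monomials $y^\alpha$ with $0\leq\alpha_i<n_i$ form a basis of $R$, and those of degree $|\alpha|\geq j$ form a basis of $I^j$. In particular,
\begin{equation}\label{nil}
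I^{\mathsf d^*(G)+1}=0,\qquad I^{\mathsf d^*(G)}=\F\cdot\sum_{g\in G}X^g.
\end{equation}

For a sequence $S=g_1\cdot\ldots\cdot g_\ell$ and $A\subset[1,\ell]$, set
$$f_A=\prod_{j\in A}(1-X^{g_j})=\sum_{E\subset A}(-1)^{|E|}X^{\sigma(E)}.$$
If $S$ is a unique factorization sequence, then Lemma \ref{unions} gives
\begin{equation}\label{const}
\tau(f_A)=\prod_{i:\,B_i\subset A}\bigl(1+(-1)^{|B_i|}\bigr).
\end{equation}
To our knowledge, this use of the parity of the blocks goes back to Gao \cite{Gao97}.

\section{Some bounds on the dimension of a principal ideal}

We begin with the lower bound, which is the point where unique factorization enters.

\begin{proposition}\label{big}
Let $S$ be a unique factorization sequence over $G$ of length $\ell$ with $k$ blocks. Then there is an $f\in I^{\ell-2k}$ with $\dim_{\F}fR\geq2^k$.
\end{proposition}

\begin{proof}
Choose two distinct indices $a_i,b_i$ in each block $B_i$. Let $A$ be the set of the other $\ell-2k$ indices, and put $f=f_A\in I^{\ell-2k}$. For $P\subset[1,k]$ write
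$$a(P)=\{a_i:i\in P\},\qquad b(P)=\{b_i:i\in P\}.$$
Let $P,Q\subset[1,k]$. The sets $A$, $a(P)$ and $b(Q)$ are pairwise disjoint, so
\begin{equation}\label{matrix}
\tau\bigl(fX^{\sigma(a(P))}X^{\sigma(b(Q))}\bigr)=\sum_E(-1)^{|E|},
\end{equation}
where $E$ runs over the subsets of $A$ for which $E\cup a(P)\cup b(Q)$ is a zero-sum set.

By Lemma \ref{unions}, such a zero-sum set contains $a_i$ if and only if it contains all of $B_i$, and the same holds for $b_i$. Hence there is no admissible $E$ when $P\neq Q$. When $P=Q$ there is exactly one, namely $E=\bigcup_{i\in P}(B_i\setminus\{a_i,b_i\})$.

The $2^k\times2^k$ matrix \eqref{matrix} is therefore diagonal, with entries $\pm1$ on the diagonal. It follows that the $2^k$ elements $fX^{\sigma(a(P))}$ of $fR$ are linearly independent.
\end{proof}

The upper bound is an instance of the argument in \cite{CLP,Petrov}.

\begin{lemma}\label{small}
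Let $a,m\geq0$ be integers with $m\geq\mathsf d^*(G)-2a$, and let $f\in I^m$. Then
$$\dim_{\F}fR\leq\binom{r+a}{r}+\binom{r+a-1}{r}.$$
\end{lemma}

\begin{proof}
Write $d=\mathsf d^*(G)$. Let $U$ be the span of the monomials of degree at most $a$. Then $\dim U\leq\binom{r+a}{r}$ and $R=U+I^{a+1}$, whence
$$fR\subset fU+I^{m+a+1}.$$
Every basis monomial $y^\alpha$ of $I^{m+a+1}$ has $|\alpha|\geq d-a+1$. The map
$$\alpha\longmapsto(n_1-1-\alpha_1,\ldots,n_r-1-\alpha_r)$$
sends these exponents injectively to vectors of nonnegative integers with sum at most $a-1$. There are $\binom{r+a-1}{r}$ such vectors, and none if $a=0$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}

The lower bound is Lemma \ref{lower}. For the upper bound, let $S$ be a unique factorization sequence of length $\ell$ with $k$ blocks, and suppose that
$$\ell\geq n_1+\cdots+n_r+r=\mathsf d^*(G)+2r.$$
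Take $f\in I^{\ell-2k}$ as in Proposition \ref{big}. As $f\neq0$, it follows from \eqref{nil} that $\ell-2k\leq\mathsf d^*(G)$, and so $k\geq r$.

Put $a=k-r$. Then $\ell-2k\geq\mathsf d^*(G)-2a$, and Lemma \ref{small} yields
$$2^k\leq\dim_{\F}fR\leq\binom kr+\binom{k-1}r.$$
Since $k\geq r\geq1$, we have $\binom kr\leq2^{k-1}$ and $\binom{k-1}r\leq2^{k-1}-1$. This is a contradiction. \qed

\section{Proof of Theorem \ref{main2}}

Write $n_i=p^{e_i}$ and $\kappa=\sum_{i=1}^r(1-1/n_i)$. Then $\kappa<r$ and
\begin{equation}\label{kstar}
\K^*(G)=\kappa+\frac{\kappa}{p-1}.
\end{equation}

Geroldinger \cite{Ger94} proved that a zero-sum free sequence over $G$ has cross number at most $\kappa$. We need this bound under a weaker hypothesis.

\begin{lemma}\label{cross}
Let $T=h_1\cdot\ldots\cdot h_t$ be a sequence over $G$, and let $f=\prod_{j=1}^t(1-X^{h_j})$. If $\tau(f)\neq0$, then $\mathsf k(T)\leq\kappa$.
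\end{lemma}

\begin{proof}
Let $q=n_r$, and let $v_1,\ldots,v_r$ be a basis of $H=C_q^r$. Identify $G$ with the subgroup generated by the elements $(q/n_i)v_i$, and put
$$w=\prod_{i=1}^r(1-X^{v_i})^{q/n_i-1}\in\F[H].$$
An element $\sum c_iv_i$ with $0\leq c_i<q/n_i$ belongs to $G$ only if every $c_i$ is zero. Hence the coefficient of $X^0$ in $fw$ is $\tau(f)$, and $fw\neq0$.

If $h\in H$ has order $o$, then $h=(q/o)h'$ for some $h'\in H$. Therefore $1-X^h=(1-X^{h'})^{q/o}\in I_H^{q/o}$. Applying \eqref{nil} to $H$, we obtain
$$q\,\mathsf k(T)+\sum_{i=1}^r\Bigl(\frac q{n_i}-1\Bigr)\leq r(q-1),$$
which is the assertion.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main2}.} By Lemma \ref{lower}, only the upper bounds need proof. Let $S$ be a unique factorization sequence over $G$.

If $p=2$, call every block {\sl marked} and put $c=1$. If $p$ is odd, call the blocks of odd size marked and put $c=\log_3p$. In both cases a marked block has at least $p^{1/c}$ elements.

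From each marked block delete one index whose term has the largest order in that block. Let $A$ be the set of the remaining indices. Let $T$ be the subsequence indexed by $A$, and let $W$ be the sequence of deleted terms.

The blocks contained in $A$ are exactly the unmarked ones. By \eqref{const}, $\tau(f_A)$ equals $1$ if $p=2$, and a power of $2$ if $p$ is odd. So $\tau(f_A)\neq0$, and Lemma \ref{cross} gives
\begin{equation}\label{kT}
\mathsf k(T)\leq\kappa.
\end{equation}

For $j\geq0$, let $t_j$ be the number of marked blocks all of whose terms lie in $G[p^j]$. Then $t_0=0$, and for $j\geq1$ the sequence $W$ has exactly $t_j-t_{j-1}$ terms of order $p^j$. Lemma \ref{product} shows that $p^{t_j/c}\leq|G[p^j]|$, that is,
$$t_j\leq c\sum_{i=1}^r\min\{j,e_i\}.$$
Summing by parts twice, we find
\begin{align*}
\mathsf k(W)&=\sum_{j\geq1}\frac{t_j-t_{j-1}}{p^j}=\Bigl(1-\frac1p\Bigr)\sum_{j\geq1}\frac{t_j}{p^j}\\
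&\leq c\sum_{i=1}^r\Bigl(1-\frac1p\Bigr)\sum_{j\geq1}\frac{\min\{j,e_i\}}{p^j}
=c\sum_{i=1}^r\sum_{j=1}^{e_i}\frac1{p^j}=\frac{c\kappa}{p-1}.
\end{align*}
Together with \eqref{kstar} and \eqref{kT}, this gives
$$\mathsf k(S)\leq\K^*(G)+\frac{(c-1)\kappa}{p-1}.$$
Conclusion 1 follows because $c=1$ for $p\in\{2,3\}$. Conclusion 2 follows because $\kappa<r$. \qed

\section{On the groups $C_p^r$}

For $G=C_p^r$ we have $\N(G)=p\,\K(G)$, so Conjectures \ref{conjN} and \ref{conjK} coincide. We relate them to the following property.

\medskip
\noindent{\bf Property P:} {\sl The group $C_p^r$ has Property P if every sequence made up of $p$ bases of $C_p^r$ has an index set $U$ with $|U|=(p-1)r$ and $f_U\neq0$.}
\medskip

Let $M$ be the matrix whose columns are the terms indexed by $U$. Up to a nonzero factor, the coefficient of $(y_1\cdots y_r)^{p-1}$ in $f_U$ is the permanent of the square matrix obtained by repeating each row of $M$ exactly $p-1$ times. So the permanent conjecture of Alon, Linial and Meshulam \cite[Conjecture 4.3]{ALM} says that every $C_p^r$ has Property P. This conjecture is open. Keevash \cite{Keevash} has proved the version with $2(p-1)$ bases in place of $p$, which is not enough for the argument below.

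\begin{proposition}\label{cond}
Let $p$ be an odd prime. If $C_p^s$ has Property P for every $s\in[1,r]$, then $\N(C_p^r)=pr$.
\end{proposition}

\begin{proof}
We use induction on $r$, and regard $G=C_p^r$ as a vector space. Suppose that $S=g_1\cdot\ldots\cdot g_\ell$ is a unique factorization sequence with $\ell>pr$.

\medskip
\textbf{Step 1.} The sequence $S$ contains $p$ disjoint bases.

Let $H$ be a subspace of dimension $s\in[1,r-1]$. Discard the blocks having no term in $H$. In each other block, replace the terms outside $H$, if there are any, by their sum. This sum lies in $H$, and it is nonzero because the block is minimal. By Lemma \ref{unions} the result is a unique factorization sequence over $H$. By induction, $S$ has at most $ps$ terms in $H$.

The same bound is trivial for $H=\{0\}$. Hence at least $p(r-\dim H)$ terms lie outside any given subspace $H$. By Edmonds' base packing theorem \cite{Edmonds}, this condition is equivalent to the existence of $p$ disjoint bases.

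\medskip
By Property P and \eqref{nil}, there is a set $U$ of $(p-1)r$ indices such that $f_U$ is a nonzero multiple of $\sum_{g\in G}X^g$. Put $J=[1,\ell]\setminus U$, so that $|J|>r$.

\medskip
\textbf{Step 2.} The indices in $J$ lie in distinct blocks, all of odd size.

Let $a\in J$, and let $B$ be its block. The coefficient of $X^{-g_a}$ in $f_U$ is nonzero, so $E\cup\{a\}$ is a zero-sum set for some $E\subset U$. Lemma \ref{unions} then gives $B\subset U\cup\{a\}$, that is, $B\cap J=\{a\}$. By \eqref{nil} and \eqref{const},
$$0=\tau(f_{U\cup\{a\}})=\bigl(1+(-1)^{|B|}\bigr)\tau(f_U),$$
so $|B|$ is odd.

\medskip
\textbf{Step 3.} The terms indexed by $J$ are linearly independent.

Fix $a\in J$, and choose another index $a'$ in its block. By Step 2, $a'\in U$. Put $V=U\setminus\{a'\}$ and
$$\lambda(g)=\tau\bigl(f_V(1-X^g)\bigr)\qquad(g\in G).$$
By \eqref{nil} we have $f_V(1-X^g)(1-X^h)=0$ for all $g,h\in G$. So $\lambda$ is a linear form on $G$.

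The sets $V\cup\{a\}$ and $U$ contain the same blocks, whence $\lambda(g_a)=\tau(f_U)\neq0$ by \eqref{const}. For $b\in J\setminus\{a\}$, the set $V\cup\{b\}$ contains the block of $b$. That block has odd size, whence $\lambda(g_b)=0$. Thus $g_a$ is not in the span of the other terms indexed by $J$.

\medskip
Step 3 contradicts $|J|>r$. The lower bound is Lemma \ref{lower}.
\end{proof}

\section{Concluding Remarks and Open Problems}

By Olson's theorem, Theorem \ref{main1} can be written as
\begin{equation}\label{DN}
\mathsf D(G)+r-1\leq\N(G)\leq\mathsf D(G)+2r-2.
\end{equation}
Theorem B rests on the size of $\mathsf D(G)$ alone, so it does not exclude an estimate of this shape for other groups.

\medskip
\noindent{\bf Open problem 2.} {\sl Is $\N(G)-\mathsf D(G)$ bounded by a function of the rank, for all finite abelian groups $G$?}
\medskip

For $p$-groups the main remaining question is whether the left inequality in \eqref{DN} is always an equality. Theorem \ref{main2} and Proposition \ref{cond} point to the following first case.

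\medskip
\noindent{\bf Open problem 3.} {\sl Is $\N(C_5^r)=5r$ for every $r$?}
\medskip

An asymptotic answer would suffice. Indeed, $\N(G_1\oplus G_2)\geq\N(G_1)+\N(G_2)$, so the bound $\N(C_5^r)\leq5r+o(r)$ implies equality for all $r$. A negative answer would disprove the permanent conjecture of Alon, Linial and Meshulam.

\end{document}
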